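# A short proof of the Perron–Frobenius theorem for multi-homogeneous mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gautier, Tudisco and Hein extended the Perron–Frobenius theorem to order-preserving multi-homogeneous mappings on a product of orthants. Their theorem covers existence, maximality and uniqueness of eigenvectors, the Collatz–Wielandt and Gelfand formulas, and convergence of the power method. We give a short, self-contained proof of all these parts that invokes no fixed point theorem. It rests on a comparison inequality and on approximating the mapping by its entrywise roots. Several hypotheses are weakened along the way, and the power method is shown to converge linearly also in the primitive nonexpansive case. Two clauses of the original statements are false as printed; we give counterexamples and prove corrected versions.

## 1. Introduction

Nonlinear Perron–Frobenius theory studies the eigenvectors of order-preserving homogeneous mappings on a cone [11, 15]. Many spectral problems for nonnegative tensors involve several vectors, each with its own scaling [4, 9]. To treat both situations at once, Gautier, Tudisco and Hein [8] introduced multi-homogeneous mappings, whose degree of homogeneity is a matrix $A$, and proved a Perron–Frobenius theorem for them. The theory is developed further in Gautier's thesis [7].

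The theorem of [8] is stated in six parts, and we prove all six.

| Statement | In [8] | Here |
|---|---|---|
| Contraction principle | Theorem 3.1 | Theorem 3.1 |
| Maximal eigenvector, Gelfand formulas | Theorem 4.1 | Theorem 4.1 |
| Existence of a positive eigenvector | Theorem 5.2 | Theorem 5.2 |
| Collatz–Wielandt formula | Theorem 6.1 | Theorem 4.1 |
| Uniqueness and strict maximality | Theorem 6.2 | Theorems 3.1, 6.1 |
| Power method | Theorem 7.1 | Theorems 3.1, 7.1 |

Two clauses need correction. The strict maximality in [8, Theorem 6.2] requires $\rho(A)\le1$, a hypothesis that appears in the auxiliary result from which it is deduced there. The rate $\rho(A)^k$ in [8, Theorem 7.1] can fail when the weights are not a left eigenvector of $A$. See Examples 6.2 and 3.2.

The proofs in [8] adapt the homogeneous theory result by result. They use Brouwer's theorem, the equality of the Bonsall and cone spectral radii, a linearization theorem for fixed points of nonexpansive mappings, limits of powers of $A$, Całka's theorem and the structure of $\omega$-limit sets. For some of these steps the reader is referred to the homogeneous proofs in [11].

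None of these tools is needed below. One comparison lemma gives half of the Collatz–Wielandt formula, and its equality case gives uniqueness and strict maximality together. One approximating sequence gives the other half, the maximal eigenvector and the positive eigenvector. Convergence follows from a direct estimate. Contractions and nonexpansive mappings are handled together, under the single assumption $A^\top b\le b$.

The individual devices have precedents, mostly in the homogeneous case, and we credit them where they are used. Our contribution is to combine them into a direct proof for several blocks. Our comparisons refer to the text of [8]; we have not checked whether [7] anticipates some of the shortcuts or corrections.

Section 2 fixes the setting. Sections 3 to 7 treat, in order, contractions, the spectral radius, existence, uniqueness and convergence. Each states and discusses its result before proving it.

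## 2. Setting and notation

### 2.1. Multi-homogeneous mappings

Let $\mathcal K_+=\mathbb R^{n_1}_+\times\dots\times\mathbb R^{n_d}_+$ and let $\mathcal K_{++}$ be its interior. The coordinates are indexed by a set $\mathcal I$ of *nodes*, partitioned into *blocks* $\mathcal I_1,\dots,\mathcal I_d$. The letters $i,j$ denote blocks and $p,q$ denote nodes. Thus $x_i\in\mathbb R^{n_i}$ is a block of $x$, while $x_p\in\mathbb R$ is an entry.

Inequalities, products, quotients, logarithms and real powers of vectors are entrywise, and $\mathbf 1$ is a vector of ones. For $\alpha\in\mathbb R^d_+$ and a nonnegative $d\times d$ matrix $A$, put
$$\alpha\otimes x=(\alpha_1x_1,\dots,\alpha_dx_d),\qquad (\alpha^A)_i=\prod_j\alpha_j^{A_{ij}}.$$

**Definition 2.1** ([8]). The class $\mathcal H^d$ consists of the continuous order-preserving mappings $F:\mathcal K_+\to\mathcal K_+$ such that $F(\mathcal K_{++})\subset\mathcal K_{++}$ and
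$$F(\alpha\otimes x)=\alpha^A\otimes F(x)\qquad(\alpha\in\mathbb R^d_+,\ x\in\mathcal K_+)$$
for a nonnegative matrix $A$ with no zero row, the *homogeneity matrix*. If $F(x)=\lambda\otimes x$ with $\lambda\in\mathbb R^d_+$ and no block of $x\in\mathcal K_+$ is zero, then $x$ is an *eigenvector* and $(\lambda,x)$ is an *eigenpair*.

Throughout, $F\in\mathcal H^d$ has homogeneity matrix $A$, and $\rho(A)$ is the spectral radius of $A$. The iterate $F^k$ has homogeneity matrix $A^k$. Multiplying the blocks of an eigenvector by positive numbers gives another eigenvector.

### 2.2. Notation

Each $\mathbb R^{n_i}$ carries a monotonic norm; all these norms are written $\|\cdot\|$. Let $\mathbb S_+$ be the compact set of $x\in\mathcal K_+$ with $\|x_i\|=1$ for all $i$, and let $\mathbb S_{++}=\mathbb S_+\cap\mathcal K_{++}$. Define $G:\mathbb S_{++}\to\mathbb S_{++}$ by $G_i(x)=F_i(x)/\|F_i(x)\|$. Its fixed points are the eigenvectors in $\mathbb S_{++}$. The *power method* is the sequence $x^{k+1}=G(x^k)$, started at any $x^0\in\mathbb S_{++}$.

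For $x\in\mathcal K_+$ and $y\in\mathcal K_{++}$, define $\mathfrak M(x/y),\mathfrak m(x/y)\in\mathbb R^d_+$ by
$$\mathfrak M_i(x/y)=\max_{p\in\mathcal I_i}\frac{x_p}{y_p},\qquad \mathfrak m_i(x/y)=\min_{p\in\mathcal I_i}\frac{x_p}{y_p}.$$
As in [8], $\mathfrak m(x/y)$ is also defined for $y\in\mathbb S_+$, by minimizing only over the nodes with $y_p>0$. In either case $\mathfrak m(x/y)\otimes y\le x$.

Fix weights $b\in\mathbb R^d_{++}$ with $\sum_ib_i=1$, and write $\langle\alpha\rangle=\prod_i\alpha_i^{b_i}$. For $x,y\in\mathcal K_{++}$, the vector of Hilbert distances and the weighted Hilbert metric are
$$h(x,y)=\ln\frac{\mathfrak M(x/y)}{\mathfrak m(x/y)}\in\mathbb R^d_+,\qquad \mu_b(x,y)=b^\top h(x,y).$$
Neither changes when the blocks of $x$ or $y$ are rescaled. Finally, $x[q,t]$ denotes the vector $x$ with its $q$-th entry multiplied by $t$.

### 2.3. Preliminary observations

Monotonicity and multi-homogeneity of $F$ give
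$$x\le\alpha\otimes y\ \Longrightarrow\ F(x)\le\alpha^A\otimes F(y),\tag{2.1}$$
and the same with both inequalities reversed. Monotonicity of the norms gives
$$\mathfrak m(x/y)\le\mathbf 1\le\mathfrak M(x/y)\qquad(x\in\mathbb S_+,\ y\in\mathbb S_{++}).\tag{2.2}$$
For $\alpha\in\mathbb R^d_{++}$ we have
$$\langle\alpha^A\rangle=\langle\alpha\rangle\prod_i\alpha_i^{-s_i},\qquad s=b-A^\top b.\tag{2.3}$$
Hence, if $A^\top b\le b$, then $\langle\alpha^A\rangle\le\langle\alpha\rangle$ for $\alpha\ge\mathbf 1$, and $\langle\alpha^A\rangle\ge\langle\alpha\rangle$ for $\alpha\le\mathbf 1$.

We also recall that $Ab\le cb$ or $A^\top b\le cb$ implies $\rho(A)\le c$. In particular, $Ab<b$ implies $\rho(A)<1$.

## 3. The contraction principle

For $d=1$, mappings of degree less than one contract Hilbert's metric [3]. For general $d$ it is convenient to keep the $d$ distances separate. Such a vector-valued Hilbert metric is used in [7], and the argument below is that of Perov's contraction principle [16].

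**Theorem 3.1.** *If $\rho(A)<1$, then $F$ has exactly one eigenvector $u\in\mathbb S_{++}$. The power method converges to $u$, and*
$$h(x^k,u)\le A^kh(x^0,u).$$
*In particular, $\mu_b(x^k,u)\le C^k\mu_b(x^0,u)$, where $C=\max_i(A^\top b)_i/b_i$.*

If $A^\top b=\rho(A)b$, then $C=\rho(A)$. We then obtain, with a better constant, the estimate
$$\mu_b(x^k,u)\le\rho(A)^k\,\frac{\mu_b(x^0,u)}{1-\rho(A)}.$$
In [8, Theorem 7.1] this estimate is asserted whenever $Ab<b$. In that generality it is false.

**Example 3.2.** Let $d=n_1=n_2=2$, with maximum norms and $b=(\frac12,\frac12)$, and let
$$F(x_1,x_2)=\big((x_1x_2)^{1/4},\,x_2^{1/4}\big),\qquad A=\tfrac14\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Then $Ab<b$, $A^\top b<b$, $\rho(A)=\frac14$ and $u=\mathbf 1$. Starting from $x^0=((1,1),(1,e^{-1}))$, we get $h(x^k,u)=4^{-k}(k,1)$. So $\mu_b(x^k,u)=(k+1)\rho(A)^k\mu_b(x^0,u)$, which is not $O(\rho(A)^k)$.

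### 3.1. Lipschitz estimate and convergence

Two estimates hold for every $A$. Let $x,y\in\mathbb S_{++}$. By (2.1),
$$\mathfrak m(x/y)^A\otimes F(y)\le F(x)\le\mathfrak M(x/y)^A\otimes F(y),$$
so that
$$h(G(x),G(y))\le A\,h(x,y).\tag{3.1}$$
By (2.2),
$$|\ln x_p-\ln y_p|\le h_i(x,y)\qquad(p\in\mathcal I_i).\tag{3.2}$$

*Proof of Theorem 3.1.* By (3.1), $h(x^{k+1},x^k)\le A^kh(x^1,x^0)$, which is summable because $\rho(A)<1$. By (3.2), $\ln x^k$ converges. Hence $x^k$ tends to some $u\in\mathbb S_{++}$, and $G(u)=u$ by continuity.

For any starting point, (3.1) now gives $h(x^k,u)\le A^kh(x^0,u)\to0$, so $x^k\to u$. Starting at an eigenvector shows that $u$ is the only one in $\mathbb S_{++}$. The last claim follows from $b^\top A\le Cb^\top$. ∎

## 4. Spectral radius and Collatz–Wielandt formula

Following [8], define the spectral radius by
$$r_b(F)=\sup\{\langle\lambda\rangle:\ F(x)=\lambda\otimes x\text{ for some }x\in\mathbb S_+\}.$$
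For $y\in\mathbb S_+$ and $x\in\mathbb S_{++}$, the Collatz–Wielandt functions are
$$\underline{\mathrm{cw}}(y)=\langle\mathfrak m(F(y)/y)\rangle,\qquad\overline{\mathrm{cw}}(x)=\langle\mathfrak M(F(x)/x)\rangle.$$
Put also $N(y)=\prod_i\|y_i\|^{b_i}$.

**Theorem 4.1.** *Suppose that $A^\top b\le b$. Then $F$ has an eigenpair $(\lambda,v)$ with $v\in\mathbb S_+$ and $\langle\lambda\rangle=r_b(F)$, and*
$$\max_{y\in\mathbb S_+}\underline{\mathrm{cw}}(y)=r_b(F)=\inf_{x\in\mathbb S_{++}}\overline{\mathrm{cw}}(x).\tag{4.1}$$
*If $A^\top b=b$, then moreover*
$$r_b(F)=\sup_{y\in\mathcal K_+}\limsup_{m\to\infty}N(F^m(y))^{1/m}=\lim_{m\to\infty}\sup_{y\in\mathbb S_+}N(F^m(y))^{1/m},\tag{4.2}$$
*and the first supremum is attained at $v$.*

In [8], as in [11, Chapter 5] for $d=1$, the growth rates in (4.2) are studied first and (4.1) is derived from them, with a separate proof in [8] for contractions. We go in the opposite direction.

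### 4.1. Comparison and approximation

In this subsection $A^\top b\le b$. The first lemma is the classical comparison of a subeigenvector with a supereigenvector, in the form used for contractions in the proof of [8, Theorem 6.1]. We also record its equality case.

**Lemma 4.2.** *Let $x\in\mathbb S_{++}$, $y\in\mathbb S_+$ and $\lambda,\theta\in\mathbb R^d_+$ satisfy $F(x)\le\lambda\otimes x$ and $\theta\otimes y\le F(y)$. Then $\langle\theta\rangle\le\langle\lambda\rangle$. If equality holds, then $\theta\alpha=\lambda\alpha^A$ for $\alpha=\mathfrak M(y/x)$.*

*Proof.* By (2.1),
$$\theta\otimes y\le F(y)\le(\lambda\alpha^A)\otimes x.$$
Each block $\mathcal I_i$ contains a node with $y_p=\alpha_ix_p$. Evaluating at these nodes gives $\theta\alpha\le\lambda\alpha^A$. Since $\alpha\ge\mathbf 1$ by (2.2), we get from (2.3)
$$\langle\theta\rangle\langle\alpha\rangle\le\langle\lambda\alpha^A\rangle\le\langle\lambda\rangle\langle\alpha\rangle.$$
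The vector $\lambda$ is positive because $F(x)$ is. So the first inequality is strict unless $\theta\alpha=\lambda\alpha^A$. ∎

The second lemma is a multiplicative form of the vanishing discount method; for its role in the homogeneous theory see [5, 6].

**Lemma 4.3.** *There are an eigenpair $(\lambda,v)$ with $v\in\mathbb S_+$ and a sequence $z^k\in\mathbb S_{++}$ such that $z^k\to v$ and $\mathfrak M(F(z^k)/z^k)\to\lambda$.*

*Proof.* Take $t_k>1$ with $t_k\to1$. The mapping $x\mapsto F(x)^{1/t_k}$ lies in $\mathcal H^d$ and has homogeneity matrix $A/t_k$, whose spectral radius is less than $1$. By Theorem 3.1 it has an eigenvector $z^k\in\mathbb S_{++}$. Raising its eigenvalue equation to the power $t_k$ gives
$$F(z^k)=\beta^{(k)}\otimes(z^k)^{t_k}$$
for some $\beta^{(k)}\in\mathbb R^d_{++}$.

Pass to a subsequence along which $z^k\to v\in\mathbb S_+$. Then also $(z^k)^{t_k}\to v$. Taking norms in each block shows that $\beta_i^{(k)}\to\lambda_i:=\|F_i(v)\|$, and hence $F(v)=\lambda\otimes v$. Finally,
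$$\mathfrak M_i(F(z^k)/z^k)=\beta^{(k)}_i\Big(\max_{p\in\mathcal I_i}z^k_p\Big)^{t_k-1}\longrightarrow\lambda_i,$$
because the maximum tends to $\max_{p\in\mathcal I_i}v_p>0$. ∎

*Proof of Theorem 4.1.* Lemma 4.2 gives $\underline{\mathrm{cw}}(y)\le\overline{\mathrm{cw}}(x)$ for all $y\in\mathbb S_+$ and $x\in\mathbb S_{++}$. Lemma 4.3 gives
$$\underline{\mathrm{cw}}(v)=\langle\lambda\rangle=\lim_k\overline{\mathrm{cw}}(z^k).$$
So the maximum and the infimum in (4.1) both equal $\langle\lambda\rangle$. Every eigenpair $(\theta,y)$ with $y\in\mathbb S_+$ has $\langle\theta\rangle=\underline{\mathrm{cw}}(y)\le\langle\lambda\rangle$, whence $r_b(F)=\langle\lambda\rangle$.

Now let $A^\top b=b$. Let $x\in\mathbb S_{++}$ and $0\le y\le cx$ with $c>0$. By (2.1) and induction, $F^m(y)\le\alpha^{(m)}\otimes x$, where
$$\alpha^{(0)}=c\mathbf 1,\qquad\alpha^{(m+1)}=(\alpha^{(m)})^A\,\mathfrak M(F(x)/x).$$
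By (2.3),
$$N(F^m(y))\le\langle\alpha^{(m)}\rangle=c\,\overline{\mathrm{cw}}(x)^m.$$
Every $y\in\mathcal K_+$ admits such a $c$, and a single $c$ serves for all $y\in\mathbb S_+$. Take $m$-th roots, upper limits, and then the infimum over $x$. This bounds both growth rates in (4.2) by $r_b(F)$, which finishes the proof if $r_b(F)=0$. Otherwise $\lambda$ is positive, and the same induction with equalities gives $N(F^m(v))=\langle\lambda\rangle^m=r_b(F)^m$. ∎

## 5. Existence of positive eigenvectors

The eigenvector of Theorem 4.1 may have zero entries. For $d=1$, Gaubert and Gunawardena [5] ruled this out by a connectivity condition on a graph, which [8] extends to several blocks. Let $\mathcal G(F)$ be the directed graph on $\mathcal I$ with an edge $p\to q$ whenever
$$\lim_{t\to\infty}F_p(\mathbf 1[q,t])=\infty.$$

**Definition 5.1.** In a directed graph on $\mathcal I$, a set of nodes is *closed* if no edge leaves it. The graph is *block-connected* if $\mathcal I$ is the only closed set that meets every block.

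Equivalently, however one node is chosen in each block, every node is reachable from one of the chosen nodes. This is the hypothesis of [8, Theorem 5.2]. Strongly connected graphs satisfy it.

**Theorem 5.2.** *If $A^\top b\le b$ and $\mathcal G(F)$ is block-connected, then $F$ has an eigenvector in $\mathbb S_{++}$.*

The proof in [8] propagates explicit bounds along paths. We instead show that the set of bounded coordinates is closed, as Akian, Gaubert and Hochart do for $d=1$ in [1, Section 2].

### 5.1. The set of bounded coordinates

*Proof of Theorem 5.2.* Take $z^k\to v$ from Lemma 4.3. We show that $v$ is positive. Put
$$\alpha^{(k)}_i=1\big/\min_{p\in\mathcal I_i}z^k_p,\qquad y^k=\alpha^{(k)}\otimes z^k.$$
Then $y^k\ge\mathbf 1$, and each block of $y^k$ has an entry equal to $1$. After passing to a subsequence, these entries occur at the same nodes for all $k$.

Let $\theta^{(k)}=\mathfrak M(F(y^k)/y^k)$. By multi-homogeneity and (2.3),
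$$\langle\theta^{(k)}\rangle=\overline{\mathrm{cw}}(z^k)\prod_i\big(\alpha_i^{(k)}\big)^{-s_i}.$$
This is bounded above, since $\overline{\mathrm{cw}}(z^k)$ converges, $s\ge0$, and $\alpha^{(k)}$ is bounded away from zero. On the other hand, a node $p\in\mathcal I_i$ with $y^k_p=1$ gives
$$\theta_i^{(k)}\ge F_p(y^k)\ge F_p(\mathbf 1)>0.$$
Hence every $\theta_i^{(k)}$ is bounded above, and $F(y^k)\le cy^k$ for some $c$ independent of $k$.

Let $T$ be the set of nodes $p$ for which the sequence $(y^k_p)_k$ is bounded. It meets every block. If $p\in T$ and $p\to q$, then
$$F_p(\mathbf 1[q,y^k_q])\le F_p(y^k)\le c\,y^k_p$$
is bounded, which forces $q\in T$. So $T$ is closed, and therefore $T=\mathcal I$. Thus $\alpha_i^{(k)}=\|y_i^k\|$ is bounded, the entries of $z^k$ are bounded away from zero, and $v\in\mathbb S_{++}$. ∎

**Remark 5.3.** The dual criterion [8, Corollary 5.3] uses the edges $p\to q$ for which $F_p(\mathbf 1[q,t])\to0$ as $t\to0$. It follows by applying the proof above to $\hat F(x)=1/F(1/x)$, and there is no need to extend $\hat F$ to the boundary. Indeed, Theorem 3.1 uses only values on $\mathcal K_{++}$, so the $z^k$ of Lemma 4.3 exist. Monotonicity bounds $\hat F(z^k)$, hence $\beta^{(k)}$ and $\overline{\mathrm{cw}}(z^k)$. This bound is all that was used to show $v\in\mathbb S_{++}$. Continuity at $v$ then makes $v$ an eigenvector of $\hat F$, and $1/v$ an eigenvector of $F$.

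## 6. Maximality and uniqueness of positive eigenvectors

For $d=1$, uniqueness follows from irreducibility of the Jacobian at a positive eigenvector [15]; see [2] for extensions. In [8], uniqueness is proved by linearization, and strict maximality by a separate argument with sums of iterates. Both follow from the equality case of Lemma 4.2.

If $F$ is differentiable at $u\in\mathcal K_{++}$, then $DF(u)$ is nonnegative, by monotonicity. Its *graph* has an edge $p\to q$ when $DF(u)_{pq}>0$.

**Theorem 6.1.** *Suppose that $A^\top b\le b$, that $F$ is differentiable at an eigenvector $u\in\mathbb S_{++}$, and that the graph of $DF(u)$ is block-connected. The last condition holds if $DF(u)$ is irreducible. Then $u$ is the only eigenvector in $\mathbb S_{++}$, and every eigenpair $(\theta,y)$ with $y\in\mathbb S_+\setminus\{u\}$ satisfies $\langle\theta\rangle<r_b(F)$.*

Together with Theorem 3.1, this gives [8, Theorem 6.2] for $\rho(A)\le1$. It also contains the refinement [8, Theorem 6.3]. The hypothesis there says that every node of one particular block reaches all nodes, which implies block-connectedness. The restriction on $\rho(A)$ cannot be dropped.

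**Example 6.2.** Let $d=1$ and $F(s,t)=(s^2+st/2,\ t^2+st/2)$, with the $\ell^1$ norm, so that $A=2$. The only eigenvector in $\mathbb S_{++}$ is $u=(\frac12,\frac12)$. Its eigenvalue is $\frac34$, and $DF(u)$ is positive. Yet $(1,0)$ is an eigenvector with eigenvalue $1=r_b(F)$.

### 6.1. The contact set

We examine the nodes at which a rescaled eigenvector touches $u$. For $d=1$ this is a classical maximum principle; see [14], and [1, 13] for recent forms.

*Proof of Theorem 6.1.* Let $F(u)=\lambda\otimes u$. Both Collatz–Wielandt functions equal $\langle\lambda\rangle$ at $u$, so $\langle\lambda\rangle=r_b(F)$ by (4.1). The same holds for every eigenvector in $\mathbb S_{++}$. It therefore suffices to show that an eigenpair $(\theta,y)$ with $y\in\mathbb S_+$ and $\langle\theta\rangle=\langle\lambda\rangle$ has $y=u$.

Let $\alpha=\mathfrak M(y/u)$ and $w=\alpha^{-1}\otimes y\le u$. By the equality case of Lemma 4.2,
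$$F(w)=(\theta\alpha/\alpha^A)\otimes w=\lambda\otimes w.$$
The set $T=\{p:w_p=u_p\}$ meets every block, and $F_p(w)=F_p(u)$ for $p\in T$.

Suppose that $p\in T$, $p\to q$ and $q\notin T$. For $t<1$ close to $1$ we have $w\le u[q,t]$ and, since $DF(u)_{pq}>0$,
$$F_p(w)\le F_p(u[q,t])<F_p(u).$$
This is a contradiction, so $T$ is closed and $T=\mathcal I$. Thus $y=\alpha\otimes u$, and taking norms gives $y=u$. ∎

**Remark 6.3.** The same argument gives the refinement [8, Theorem 6.7]. Let $A$ be irreducible with $\rho(A)=1$. Let $F$ be differentiable at $u\in\mathbb S_{++}$, with $F(u)=\lambda\otimes u$, and put $Lx=\lambda^{-1}\otimes DF(u)x$. The claim is that $\rho(L)=1$, and that $u$ is the only eigenvector in $\mathbb S_{++}$ if $\dim\ker(I-L)=1$.

By the linear Perron–Frobenius theorem, we may choose positive $b,c$ with $A^\top b=b$ and $Ac=c$. Differentiating $F(\alpha\otimes u)=(\alpha^A\lambda)\otimes u$ at $\alpha=\mathbf 1$ gives
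$$L(a\otimes u)=(Aa)\otimes u\qquad(a\in\mathbb R^d).$$
So $L$ fixes the positive vector $c\otimes u$. It is therefore diagonally similar to a stochastic matrix, and $\rho(L)=1$. For a stochastic matrix, the dimension of the fixed space is the number of minimal nonempty closed sets of its graph. Hence there is just one such set $Z$, and it lies in every nonempty closed set. Taking for $a$ the $j$-th unit vector shows that each node of $\mathcal I_i$ has an edge into $\mathcal I_j$ when $A_{ij}>0$. As $A$ is irreducible, $Z$ meets every block.

Now let $y\in\mathbb S_{++}$ be an eigenvector. The proof above shows that the nodes where $y/u$ attains its block maximum form a closed set. The same holds for the block minimum. To see this, apply Lemma 4.2 with $u$ and $y$ exchanged, which shows that $w=\mathfrak M(u/y)\otimes y\ge u$ satisfies $F(w)=\lambda\otimes w$, and then use $t>1$. Both sets contain $Z$. Hence $\mathfrak M(y/u)=\mathfrak m(y/u)$, and $y=u$.

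## 7. Convergence of the power method

When $\rho(A)=1$, the power method may oscillate, as permutation matrices show. For $d=1$, primitivity of the Jacobian ensures convergence [15], and linear rates are studied in [2, 4, 12]. For general $d$, convergence in the primitive case is proved in [8] through $\omega$-limit sets, without a rate.

**Theorem 7.1.** *Suppose that $A^\top b\le b$.*

1. *For every $k\ge0$,*
$$\underline{\mathrm{cw}}(x^k)\le\underline{\mathrm{cw}}(x^{k+1})\le r_b(F)\le\overline{\mathrm{cw}}(x^{k+1})\le\overline{\mathrm{cw}}(x^k).$$
2. *Suppose also that $F$ is differentiable at an eigenvector $u\in\mathbb S_{++}$ and that $DF(u)^\nu$ is positive for some $\nu\ge1$. Then $x^k\to u$. More precisely, there is $\varepsilon\in(0,1)$, depending on $x^0$, such that*
$$\mu_b(x^k,u)\le(1-\varepsilon)^{\lfloor k/\nu\rfloor}\mu_b(x^0,u).$$

Part 1 is proved essentially as in [8]. Part 2 imitates Doeblin's argument for Markov chains (see [10, Chapter 4] for the linear case): a deficit in one coordinate spreads to all coordinates after $\nu$ steps.

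### 7.1. Convergence estimates

*Proof of Theorem 7.1, part 1.* Let $x\in\mathbb S_{++}$ and $y=G(x)$, and write $F(x)=\gamma\otimes y$. Put $\beta=\mathfrak m(y/x)$ and $\alpha=\mathfrak M(y/x)$, so that $\beta\le\mathbf 1\le\alpha$ by (2.2). By (2.1),
$$(\gamma\beta^A)\otimes y\le F(y)\le(\gamma\alpha^A)\otimes y.$$
Hence, by (2.3),
$$\underline{\mathrm{cw}}(y)\ge\langle\gamma\beta^A\rangle\ge\langle\gamma\beta\rangle=\underline{\mathrm{cw}}(x),\qquad
\overline{\mathrm{cw}}(y)\le\langle\gamma\alpha^A\rangle\le\langle\gamma\alpha\rangle=\overline{\mathrm{cw}}(x).$$
The two middle inequalities of the statement follow from (4.1). ∎

*Proof of Theorem 7.1, part 2.* Let $F(u)=\lambda\otimes u$. Replacing $F$ by $\lambda^{-1}\otimes F$ changes neither $A$, nor $G$, nor the zero pattern of $DF(u)$. So we may assume $F(u)=u$. Put $H=F^\nu$ and $B=A^\nu$. Then $H(u)=u$, the matrix $DH(u)=DF(u)^\nu$ is positive, and $B^\top b\le b$. By (3.1), the numbers $\delta_k=\mu_b(x^k,u)$ are nonincreasing.

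For any nodes $p,q$, the function
$$\tau\mapsto\ln\big(u_p/H_p(u[q,e^{-\tau}])\big)$$
is nondecreasing, vanishes at $0$, and has a positive derivative there. It is therefore bounded below on $[0,\delta_0]$ by a positive multiple of $\tau$. As there are finitely many pairs $p,q$, some $\varepsilon\in(0,1)$ satisfies
$$H(u[q,e^{-\tau}])\le e^{-\varepsilon\tau}u\qquad(q\in\mathcal I,\ 0\le\tau\le\delta_0).\tag{7.1}$$

Fix $k$, and put $\alpha=\mathfrak M(x^k/u)$ and $\beta=\mathfrak m(x^k/u)$. Since $\delta_k$ is a weighted average of the numbers $\ln(\alpha_i/\beta_i)$, some block has $\beta_i\le e^{-\delta_k}\alpha_i$. Choose a node $q$ of this block with $x_q^k=\beta_iu_q$. Then
$$\beta\otimes u\le x^k\le\alpha\otimes u[q,e^{-\delta_k}].$$
Applying $H$ and using (7.1), we get
$$\beta^B\otimes u\le H(x^k)\le e^{-\varepsilon\delta_k}\,\alpha^B\otimes u.$$
The vector $x^{k+\nu}$ is a block rescaling of $H(x^k)$, so
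$$h(x^{k+\nu},u)\le B\,h(x^k,u)-\varepsilon\delta_k\mathbf 1.$$
Multiplying by $b^\top$ gives $\delta_{k+\nu}\le(1-\varepsilon)\delta_k$. This proves the estimate, and $x^k\to u$ follows from (3.2). ∎
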